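# Modules are sheaves: the augmentation–sheaf correspondence in every rank, over every ring, and in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every Legendrian link in $\mathbb R^3$ we identify sheaves microsupported on the link with dg modules over its Chekanov–Eliashberg algebra, with arbitrary coefficients and rotation numbers. We deduce the "representations are sheaves" conjecture of Chantraine, Ng and Sivek, over every ring and for every even period of the grading. For fronts with only cusp-edge singularities, in any dimension, we identify modules over the simplicial DGA of Rutherford and Sullivan with sheaves whose microlocal monodromy is trivialized. This gives a representation–sheaf correspondence for the contact homology of Legendrian surfaces. It also shows that the mod 2 simplicial DGA of a connected Legendrian is an isotopy invariant in every dimension.

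## 1. Introduction

Let $\Lambda\subset J^1M$ be a closed Legendrian, viewed as a set of downward codirections on $M\times\mathbb R_z$. For a dg ring $R$, let $Sh_\Lambda(R)$ be the derived ∞-category of sheaves of left dg $R$-modules on $M\times \mathbb R$ that have microsupport at infinity in $\Lambda$ and vanish for $z\ll0$. No finiteness is assumed.

Given a Maslov potential $\mu$, the *microstalk* of $F$ along a smooth sheet of the front is $\operatorname{Cone}(F_{\rm below}\to F_{\rm above})[-\mu]$. Let $\mathcal C_n(\Lambda;R)$ be the full subcategory of sheaves whose microstalks are all isomorphic to $R^n$.

### Previously known results

* Ng, Rutherford, Shende, Sivek and Zaslow [NRSSZ, Theorem 7.1] proved $\mathcal Aug_+(\Lambda;k)\simeq\mathcal C_1(\Lambda;k)$ for links in $\mathbb R^3$, a field $k$, and a $\mathbb Z$-valued Maslov potential. They left open general rings (§7.3) and periodic gradings (Remark 7.3). An, Bae and Su [ABS] extended the theorem to Legendrian graphs.
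* Chantraine, Ng and Sivek [CNS, Conjecture 1.1] conjectured an $A_\infty$ equivalence $\mathcal Rep_n(\Lambda;k)\simeq \mathcal C_n(\Lambda;k)$ in every rank. They proved it on cohomology for $(2,m)$ torus links.
* Rutherford and Sullivan [RS] defined a simplicial DGA in all dimensions. For surfaces, its mod 2 reduction is stable tame isomorphic to the contact homology DGA, and they constructed a map from augmentations to sheaves. They left open a categorical statement, and invariance above dimension two.
* Ganatra, Pardon and Shende [GPS, §6.4] identified the sheaf category of $\Lambda\subset J^1\mathbb R^d$ with modules over the wrapped Floer algebra of linking disks. Surgery formulas [EL, AE] relate that algebra to a Chekanov–Eliashberg algebra with loop space coefficients. This is a holomorphic-curve route to a statement like Theorem A in the graded case. The equivalence of compact sheaves with perfect modules for links is still recorded as a conjecture in [DW].
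* Liu [Liu] recently proved, over a field, a Morita equivalence between a partially wrapped contact Fukaya category of $J^1M$ and a category of finite-rank sheaves. These contain the augmentation category and the rank one sheaf category, respectively.

### New results

Write $\mathcal A_\Lambda$ for the Chekanov–Eliashberg algebra over $\mathbb Z$, regarded as a dg category whose objects are the arcs between base points. Write $D(\mathcal A;R)$ for the derived category of right $\mathcal A$-modules with values in left $R$-modules. Details are in §2.

**Theorem A.** *For every Legendrian link $\Lambda\subset\mathbb R^3$, with any rotation numbers, and every dg ring $R$, there is an equivalence*
$$Sh_\Lambda(R)\simeq D(\mathcal A_\Lambda;R).$$
*It takes the microstalk along an arc to the value of the module at that arc. In particular, compact sheaves correspond to perfect modules.*

For a ring $R$, put $R_0=R$. For $r>0$, put $R_r=R[u^{\pm1}]$ with $|u|=2r$, so that dg $R_r$-modules are $2r$-periodic complexes.

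**Theorem B.** *Let $\Lambda\subset\mathbb R^3$ be a Legendrian link with a $\mathbb Z/2r$-valued Maslov potential, $r\ge0$. For every associative ring $R$ and every $n\ge1$, there is a quasi-equivalence of $\mathbb Z/2r$-graded $A_\infty$ categories*
$$\mathcal Rep_n(\Lambda;R)\simeq\mathcal C_n(\Lambda;R_r).$$

For a field and $r=0$ this is the conjecture of [CNS]. For $n=1$ it removes both restrictions from the theorem of [NRSSZ]. A quasi-equivalence here means a zigzag of $A_\infty$ functors inducing equivalences on cohomology. Over a field it can be replaced by a single functor.

A front is *mild* if the front projection is an immersion away from standard cusp edges. Compatible triangulations are recalled in §3.

**Theorem C.** *Let $\Lambda\subset J^1M$ have any dimension, a mild front, a $\mathbb Z$-valued Maslov potential and a compatible triangulation. Let $\mathcal A^{\rm simp}$ be its simplicial DGA over $\mathbb Z$. For every dg ring $R$ there is an equivalence over $D(R)$,*
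$$D(\mathcal A^{\rm simp};R)\simeq Sh_\Lambda(R)\times_{\operatorname{Loc}(\Lambda;R)}D(R).$$
*The fibre product is formed using the microlocal monodromy $\mathfrak m$ of §6 and the constant local system functor.*

The trivialization is needed because $\mathcal A^{\rm simp}$ has no loop space coefficients. Liu notes, citing work on link conormals including [Gao], that a direct extension of the rank one correspondence fails in $J^1S^2$. The sheaves in [Gao] live on the ambient 3-manifold. Ours live on $M\times\mathbb R$, vanish below the front, and carry a trivialization.

**Corollary D.** *Let $\Lambda$ be a Legendrian surface with generic mild front and a $\mathbb Z$-valued Maslov potential, and let $R$ be an $\mathbb F_2$-algebra. Then Theorem C holds for the holomorphic-curve DGA $\mathcal A^{\rm LCH}$ over $\mathbb F_2$. Homotopy classes of graded representations $\mathcal A^{\rm LCH}\to \operatorname{Mat}_n(R)$ correspond bijectively to isomorphism classes of pairs $(F,\ \mathfrak mF\cong R^n_\Lambda)$. In particular, homotopy classes of $\mathbb F_2$-augmentations correspond to isomorphism classes in $\mathcal C_1(\Lambda;\mathbb F_2)$.*

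By a theorem of Entov, quoted in [RS], mildness can be arranged by isotopy when the surfaces $\Lambda$ and $M$ are orientable.

**Corollary E.** *Let $\Lambda$ in Theorem C be connected. The quasi-isomorphism type of $\mathcal A^{\rm simp}\otimes\mathbb F_2$ is independent of the triangulation and invariant under Legendrian isotopy, even through non-mild fronts. The same holds over $\mathbb Z$ if $H^1(\Lambda;\mathbb Z/2)=0$.*

**Corollary F.** *For a knot $\Lambda\subset \mathbb R^3$ with one base point, there is a ring spectrum $\mathbb A_\Lambda$, invariant under Legendrian isotopy, with $\mathbb Z\otimes\mathbb A_\Lambda\simeq\mathcal A_\Lambda$. Its module category is the category $Sh_\Lambda(\mathbb S)$ of sheaves of spectra.*

We do not prove the conjecture of [RS] that the simplicial and holomorphic-curve DGAs agree above dimension two.

The local algebras and the gluing strategy come from [Siv, NRSSZ, RS]. There are two main new steps. Theorem 3.1 replaces the classification of quiver representations in [NRSSZ] by an argument with Sato's triangle, which works for all ranks, rings and dimensions. Proposition 5.1 identifies the $A_\infty$ operations defined by parallel copies with those of a module category.

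## 2. Conventions and quoted facts

**Algebra.** Gradings are homological, dg categories are over $\mathbb Z$, and products are read from left to right. A dg category is *semi-free* if it is freely generated by finitely many objects and arrows, ordered so that each $\partial g$ involves only earlier generators. It is *cellular* if we also allow an initial set of closed, even, invertible generators $t^{\pm1}$.

A module $V$ consists of left dg $R$-modules $V_o$, one for each object, with $R$-linear actions $v\mapsto vg$ satisfying $d(vg)=(dv)g+(-1)^{|v|}v\,\partial g$. Inverting quasi-isomorphisms gives $D(\mathcal A;R)$. The functors we construct between module and sheaf categories are linear over any central ground ring of $R$.

**(F1)** [Tab, To] On dg categories with flat Hom complexes, $D(\mathcal A;R)$ is the category of derived functors from $\mathcal A$ to $D(R)$. Hence $D(-;R)$ takes quasi-equivalences to equivalences and homotopy colimits to limits. A pushout of semi-free categories along a semi-free extension is a homotopy pushout. For a dg algebra $\mathcal A$, the fibre of $D(\mathcal A;R)\to D(R)$ over $R^n$ is the mapping space $\operatorname{Map}(\mathcal A,\operatorname{Mat}_n(R))$.

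**Sheaves.** We use the microlocal theory of [KS] for unbounded complexes and for spectra, as in [RoS, JT, KL]. Let $\varpi:M\times\mathbb R\to M$ be the projection. For $U\subset M$ open, let $\mathcal S(U)$ be the analogue of $Sh_\Lambda(R)$ on $U\times\mathbb R$.

**(F2)** The assignment $\mathcal S$ is a sheaf of ∞-categories, and $\mathcal S(U)$ is closed under limits and colimits of sheaves. Its objects are locally constant off the front. Vertical lines are non-characteristic. Hence $F_{(x,z)}\cong F_{(x,z-\epsilon)}$, naturally in $F$, whenever the front misses $\{x\}\times[z-\epsilon,z)$.

**(F3)** [KS, §§4.4, 6.4] Let $E$ be a cohomologically constructible sheaf over $\mathbb Z$, with dual $E^\vee=\mathcal Hom(E,\mathbb Z)$. There is Sato's triangle
$$E^\vee\otimes F\to\mathcal Hom(E,F)\to\dot\pi_*\mu hom(E,F),$$
where $\dot\pi$ is the projection from the cosphere bundle. If $E$ and $F$ are microsupported on $\Lambda$, then $\mu hom(E,F)$ at infinity is locally constant on $\Lambda$ and supported on the intersection of their microsupports. Where the front is a single graph $z=f$ and $E=\mathbb Z_{\{z>f\}}$, its stalk is $\operatorname{Cone}(F_{\rm below}\to F_{\rm above})$.

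**(F4)** [KS, GKS, STZ, NS] Microsheaves form a locally constant sheaf of categories $\mu sh_\Lambda$ on $\Lambda$. If $E$ is simple along a contractible open set $\Lambda'\subset\Lambda$, then $V\mapsto V\otimes E$ is an equivalence $D(R)\to\mu sh_\Lambda(\Lambda')$. A Legendrian isotopy induces compatible equivalences of $Sh_\Lambda$ and of $\mu sh_\Lambda$. These preserve microstalks when the potential is carried along.

**The Chekanov–Eliashberg category.** Choose at least one base point on each component of an oriented link. The objects of $\mathcal A_\Lambda$ are the resulting arcs. A Reeb chord is an arrow from the arc of its upper end to the arc of its lower end. A base point is an invertible arrow $t$ from the preceding arc to the following one. The differential is that of [NRSSZ, §2.2], so this is the composable algebra of [NRSSZ, §3.2].

Choose an integer Maslov potential on each arc, with even jumps at the base points. Let $|t|$ be the value before the base point minus the value after it. Then $\mathcal A_\Lambda$ is $\mathbb Z$-graded and cellular, whatever the rotation numbers.

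**(F5)** [ENS; NR; NRSSZ, §§2.2, 4.3] Legendrian isotopies and changes of base points change $\mathcal A_\Lambda$ by quasi-equivalences respecting the components of $\Lambda$. Changing the potential on an arc by an even integer only shifts the corresponding $V_o$.

## 3. The local model

Let $\Lambda$ have a mild front, with base projection $\pi:\Lambda\to M$. Following [RS], a triangulation of $M$ is *compatible* if:

1. Over each open simplex $\sigma$, the Legendrian is a union of cells mapping homeomorphically to $\sigma$. Each cell is a *sheet*, with no cusp points, or a *cusp*, consisting of cusp points.
2. The heights of two sheets over $\sigma$ are either equal or strictly ordered throughout $\sigma$.
3. If $\sigma\le\tau$, each sheet over $\sigma$ lies in the closure of exactly one sheet over $\tau$. The other sheets over $\tau$ meet in pairs at cusps over $\sigma$.

Let $\Lambda_\sigma$ be the finite set of cells over $\sigma$. Write $p>q$ if both cells are sheets and $p$ is strictly higher. For $\sigma\le\tau$ there is a face map $\Lambda_\tau\to\Lambda_\sigma$, written $p\mapsto\bar p$.

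Over the open star $U_\sigma$, the Legendrian is the disjoint union of the contractible open stars $U_p$, for $p\in\Lambda_\sigma$. For a sheet, $U_p$ is the 1-jet of a function $f_p$ on $U_\sigma$, and $p>q$ implies $f_p>f_q$ everywhere. For a cusp, $U_p$ consists of two sheets $f_p^+>f_p^-$ over an open subset of $U_\sigma$, joined along a cusp edge.

Fix a Maslov potential $\mu$ and a locally constant sign $\kappa$ on the cusp locus. Let $\mathcal A_\sigma$ be the semi-free category with object set $\Lambda_\sigma$ and one generator $a_{pq}:p\to q$ for each $p>q$, where
$$|a_{pq}|=\mu(p)-\mu(q)-1,\qquad \partial a_{pq}=\sum_{p>l>q}(-1)^{\mu(p)-\mu(l)}a_{pl}a_{lq}.\tag{3.1}$$
For $\sigma\le\tau$, define $\iota:\mathcal A_\tau\to\mathcal A_\sigma$ by $p\mapsto\bar p$ and
$$\iota(a_{pq})=\begin{cases}a_{\bar p\bar q}&\text{if }\bar p>\bar q,\\ \kappa\cdot\mathrm{id}&\text{if }\bar p=\bar q\text{ is a cusp},\\ 0&\text{otherwise.}\end{cases}$$
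The resulting matrix is a block sum of solutions of (3.1), so $\iota$ is a dg functor. These functors compose strictly.

To an $\mathcal A_\sigma$-module $V$ we attach a complex of sheaves on $U_\sigma\times\mathbb R$:
$$T_\sigma V=\bigoplus_{p\text{ sheet}}(V_pe_p)_{\{z>f_p\}}\ \oplus\bigoplus_{p\text{ cusp}}\Big((V_pe_p^+)_{\{z>f_p^+\}}\oplus(V_pe_p^-)_{\{z>f_p^-\}}\Big).$$
Each symbol $e$ has degree equal to the potential of its sheet. The differential uses the inclusions of these open sets:
$$d(ve_p)=(dv)e_p+(-1)^{|v|}\sum_{q<p}(va_{pq})e_q,$$
$$d(ve^+_p)=(dv)e^+_p+(-1)^{|v|}\kappa\, ve_p^-,\qquad d(ve_p^-)=(dv)e_p^-.$$
Equation (3.1) gives $d^2=0$. The functor $T_\sigma$ preserves quasi-isomorphisms, and
$$(T_\sigma V)|_{U_\tau\times\mathbb R}=T_\tau(\iota^*V).\tag{3.2}$$

Put $E_p=\mathbb Z_{\{z>f_p\}}$ for a sheet and $E_p=\mathbb Z_{\{f_p^-<z\le f_p^+\}}$ for a cusp. This sheaf is simple, with microsupport at infinity $U_p$. Let $S_pV$ denote the module equal to $V$ at $p$ and zero elsewhere. Then $T_\sigma S_pV$ is a shift of $V\otimes E_p$. Every module is a finite extension of modules $S_pV_p$, so $T_\sigma$ takes values in $\mathcal S(U_\sigma)$.

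**Theorem 3.1.** *The functor $T_\sigma:D(\mathcal A_\sigma;R)\to\mathcal S(U_\sigma)$ is an equivalence. Only a potential over $U_\sigma$ is needed.*

*Proof.* Fix $x\in\sigma$, and let $\mathcal S_x=\operatorname{colim}_{U\ni x}\mathcal S(U)$. Steps 1–3 show that $D(\mathcal A_\sigma;R)\to\mathcal S_x$ is an equivalence.

**Step 1: maps out of $E_p$.** Put $h_pF=(\varpi_*\mathcal Hom(E_p,F))_x$. Let $\nu_pF$ be the stalk of $\mu hom(E_p,F)$ at the point of $p$ over $x$.

For a sheet, $E_p^\vee=\mathbb Z_{\{z\ge f_p\}}$. For a cusp, $E_p^\vee=\mathbb Z_{\{f_p^-\le z<f_p^+\}}$, which vanishes over $x$. Apply $\varpi_*$ to Sato's triangle and take the stalk at $x$. Base change applies because all the sheaves are constant in $z$ for $|z|\gg0$. By (F2), the sections of $F$ on $\{x\}\times[c,\infty)$ are $F_{(x,c)}$. We obtain a natural triangle and a natural isomorphism:
$$F_{(x,f_p(x))}\to h_pF\to\nu_pF\quad(p\text{ a sheet}),\qquad h_pF\cong\nu_pF\quad(p\text{ a cusp}).\tag{3.3}$$

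Call a point of $M$ *generic* if it lies in a top-dimensional open simplex. Over such a point there are no cusps, and the sheets have distinct heights because $\Lambda$ is embedded. By (F3), $\nu_pF$ is, up to shift, the jump of $F$ across any sheet of $U_p$ over a nearby generic point. We draw three consequences.

*(a) If $p=q$ or $p>q$, the identity or the inclusion $E_p\to E_q$ induces $W\cong h_p(W\otimes E_q)$. Otherwise $h_p(W\otimes E_q)=0$.*

The vanishing follows from (3.3), since distinct $U_p$ are disjoint. For sheets $p\ge q$, the sheaf $W\otimes E_q$ is constant on $\{z>f_p\}$, which gives the isomorphism directly. For a cusp $p=q$, the map $W\to\mu hom(E_p,W\otimes E_p)$ is an isomorphism at nearby smooth points, hence at $p$.

*(b) The functor $h_p$ is right adjoint to $-\otimes E_p:D(R)\to\mathcal S_x$.*

On a fixed $\mathcal S(U)$, a stalk off the front is computed by sections on a fixed ball, so it preserves limits. By (F2), every stalk functor preserves limits. So does $\nu_p$, being a cone of stalks, and so does $h_p$ by (3.3). Every $V$ is generated under colimits by shifts of $R$. Therefore
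$$\operatorname{RHom}_{\mathcal S_x}(V\otimes E_p,F)=h_p\mathcal Hom_R(V,F)\cong\operatorname{RHom}_R(V,h_pF).$$

*(c) If all $h_pF$ vanish, then $F=0$ in $\mathcal S_x$.*

Suppose $\nu_qF=0$ for all cells $q$ whose height over $x$ is less than $c$. On nearby generic vertical lines, $F$ starts at zero and does not jump across the corresponding sheets. Generic points are dense, so (F2) shows that $F$ vanishes near $\{x\}\times(-\infty,c)$ and that $F_{(x,c)}=0$. Now (3.3) gives $\nu_pF=0$ for the cells of height $c$. By induction all $\nu_pF$ vanish. The same argument with $c=\infty$ gives $F=0$ over a neighbourhood of $x$.

**Step 2: full faithfulness.** It suffices to treat pairs $S_pV$, $S_qW$ with $V$ cofibrant over $R$. Let $P_p$ be the free module of words starting at $p$. Its submodule of nonempty words, $P_p^+=\bigoplus_{q<p}a_{pq}P_q$, is semi-free. Use the resolution
$$0\to V\otimes P_p^+\to V\otimes P_p\to S_pV\to0.$$
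It shows that $\operatorname{RHom}(S_pV,S_qW)$ is $\operatorname{RHom}_R(V,W)$ for $p=q$, a shift of this for $p>q$, and zero otherwise. By (a) and (b), the same holds in $\mathcal S_x$, and only the comparison map for $p>q$ remains to be checked.

In that case, a cycle $\alpha:V\to W$ of degree $|a_{pq}|$ corresponds to the extension in which $a_{pq}$ acts by $\alpha$. The functor $T_\sigma$ takes this extension to a shift of the cone of $\pm\alpha\otimes(E_p\to E_q)$. So the comparison map is $\pm1$ under these identifications. Shifting $W$ gives all degrees.

**Step 3: essential surjectivity.** List the cells $p_1,\dots,p_N$ by weakly increasing height. Given $F=F_0$, use the counits from (b) to define
$$F_i=\operatorname{Cone}\big(h_{p_i}F_{i-1}\otimes E_{p_i}\to F_{i-1}\big).$$
By (a) and induction, $h_{p_j}F_i=0$ for $j\le i$. By (c), $F_N=0$. Thus $F$ is a finite extension of objects in the image of an exact fully faithful functor, and so lies in that image.

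**Step 4: from germs to stars.** Let $F,G\in\mathcal S(U_\sigma)$, and put $H=\varpi_*\mathcal Hom_R(F,G)$. Near a point of a simplex $\tau\ge\sigma$, Steps 1–3 let us write $F\cong T_\tau V$ and $G\cong T_\tau W$. This gives a map from the constant sheaf $\operatorname{RHom}(V,W)$ to $H$. By Step 2 it is an isomorphism at all nearby points of $\tau$.

Hence $H$ is constructible for the triangulation, and $H(U_\sigma)\cong H_x$ by [KS, §8.1]. So $\mathcal S(U_\sigma)\to\mathcal S_x$ is fully faithful. Its composite with $T_\sigma$ is an equivalence, so both functors are equivalences. ∎

Stars of vertices cover $M$, and their nonempty intersections are the stars of simplices. When $\mu$ is global, (F1), (F2) and (3.2) therefore give
$$Sh_\Lambda(R)\simeq\lim_\sigma D(\mathcal A_\sigma;R)\simeq D\big(\operatorname{hocolim}_\sigma\mathcal A_\sigma;R\big).\tag{3.4}$$
Only the finite subcomplex $\pi(\Lambda)$ contributes.

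## 4. Links

**Lemma 4.1.** *Let $\mathcal B$ be semi-free, and let $s_k$ be some of its generators, closed and of even degree. Put $\mathcal A=\mathcal B[s_k^{-1}]$. Restriction $D(\mathcal A;R)\to D(\mathcal B;R)$ is fully faithful. Its image consists of the modules on which every $s_k$ acts by a quasi-isomorphism.*

*Proof.* Give the $s_k^{\pm1}$ weight zero. Give the other generators positive integer weights such that $\partial$ strictly lowers weight. A basis of $\mathcal A/\mathcal B$ consists of the reduced words $b\,s_k^{-1}w$, where $b$ has no inverse letter and does not end in $s_k$.

Filter lexicographically by the weight and then the length of $w$. Differentiating $w$ lowers its weight, and cancelling $s_k^{-1}$ shortens the suffix. So this is a well-ordered filtration by left dg $\mathcal B$-submodules. Its graded pieces are sums of shifts of the cokernels $\mathcal B/\mathcal Bs_k$ of right multiplication by $s_k$ between representable modules.

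The complex $V\otimes^L_{\mathcal B}\mathcal B/\mathcal Bs_k$ is the cone of $s_k$ on $V$. If all these cones vanish, the unit $V\to V\otimes^L_{\mathcal B}\mathcal A$ is therefore an isomorphism. This applies in particular to restrictions of $\mathcal A$-modules. Restriction is conservative, so the triangle identity shows that the counit is an isomorphism as well. ∎

**Proof of Theorem A.** By (F4) and (F5), we may assume that the front is a plat with $2\ell$ strands and a base point at each right cusp. Number the strands from top to bottom. Triangulate $\mathbb R$ with a vertex $v_0$ under the left cusps, vertices $v_1,\dots,v_N$ under the crossings, and a vertex $v_{N+1}$ under the right cusps. The potentials on the arcs form a Maslov potential over $(-\infty,v_{N+1})$. Take $\kappa=1$.

For an edge $e$, the category $\mathcal A_e$ is the composable form of the line algebra of [NRSSZ, §6]. The category $\mathcal A_{v_0}$ is discrete, with one object for each arc. The functor into it sends each $a_{2k-1,2k}$ to an identity and the other generators to zero.

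*Crossings.* Suppose strands $k$ and $k+1$ cross over $v$, with edges $e$ on the left and $e'$ on the right. Put
$$\widetilde{\mathcal A}_v=\mathcal A_e\langle c\rangle,\qquad c:k\to k+1,\qquad\partial c=a_{k,k+1}.$$
By [NRSSZ, §7.2.2], there is a dg functor $\mathcal A_{e'}\to\widetilde{\mathcal A}_v$ exchanging the objects $k$ and $k+1$. For $i<k$ and $j>k+1$ it is given by
$$a'_{ik}\mapsto a_{i,k+1}+a_{ik}c,\qquad a'_{i,k+1}\mapsto a_{ik},\qquad a'_{k,k+1}\mapsto0,$$
$$a'_{kj}\mapsto a_{k+1,j},\qquad a'_{k+1,j}\mapsto a_{kj}-(-1)^{|c|}ca_{k+1,j},$$
with the other generators unchanged.

Killing $c$ and $a_{k,k+1}$ gives a functor $\widetilde{\mathcal A}_v\to\mathcal A_v$, strictly compatible with the functors from both $\mathcal A_e$ and $\mathcal A_{e'}$. It is a quasi-equivalence. Indeed, words have bounded length, and in the associated graded for word length the only differential is $c\mapsto a_{k,k+1}$.

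Replace each such $\mathcal A_v$ by $\widetilde{\mathcal A}_v$. Each $\mathcal A_e\to\widetilde{\mathcal A}_v$ is a semi-free extension, so the successive pushouts from left to right are homotopy pushouts. Theorem 3.1, (F1) and (F2) give
$$\mathcal S\big((-\infty,v_{N+1})\big)\simeq D(\mathcal B_N;R),\qquad \mathcal B_N=\mathcal A_{v_0}\langle c_1,\dots,c_N\rangle.\tag{4.1}$$

Let $u_k\in\mathcal B_N$ be the image of $a_{2k-1,2k}$ from the last edge. Sivek's gluing theorem, in the signed form of [NRSSZ, §§6, 7.2.3], states that
$$\mathcal A_\Lambda=\mathcal B_N\langle s_k^{\pm1},w_k\rangle,\qquad\partial w_k=s_k+u_k.$$
Here $w_k$ is the chord at the $k$-th right cusp, and $s_k$ is $t_k$ or $t_k^{-1}$ according to the orientation.

*Right cusps.* The inclusion $\mathcal B_N\to\mathcal B_N\langle s_k,w_k\rangle$ is a stabilization after a change of variables, so it is a quasi-equivalence. Lemma 4.1 now identifies $D(\mathcal A_\Lambda;R)$ with the full subcategory of $D(\mathcal B_N;R)$ on which all $u_k$ are quasi-isomorphisms.

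A sheaf over the last edge is a diagram $0=F_{2\ell+1}\to F_{2\ell}\to\dots\to F_1$, where $F_i$ is the stalk just above strand $i$. Theorem 3.1, with an auxiliary local potential, gives $\mathcal S(U_{v_{N+1}})\simeq D(R)^\ell$ by taking stalks inside the cusps. Restriction identifies this category with the full subcategory of diagrams in which all $F_{2k-1}$ vanish.

The quotient $F_{2k-1}/F_{2k+1}$ is a shift of the cone of $u_k$. So gluing on the right cusps selects the same full subcategory of (4.1). This proves the equivalence. The statement about microstalks is immediate from the definition of $T_\sigma$. ∎

**Proof of Corollary F.** We corepresent a microstalk, as in [GPS]. A microstalk functor on $Sh_\Lambda(\mathbb S)$ preserves limits and colimits. It is conservative because $\Lambda$ is connected. Hence it is corepresented by a compact generator $G$, and $Sh_\Lambda(\mathbb S)$ is the module category of $\mathbb A_\Lambda=\operatorname{End}(G)$. By (F4), isotopies preserve $G$ up to shift.

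The microsupport of a sheaf over $\mathbb Z$ is that of its underlying sheaf of spectra. So $\mathbb Z\otimes G$ corepresents the microstalk on $Sh_\Lambda(\mathbb Z)$. Its endomorphism algebra is $\mathbb Z\otimes\mathbb A_\Lambda$ by compactness, and it is $\mathcal A_\Lambda$ by Theorem A. ∎

## 5. The representation category

Let $\mathcal A$ be cellular, with non-invertible generators $a$ and invertible generators $t$. Form $\mathcal A^+=\mathcal A\langle y_o\rangle$, where $y_o$ is a loop of degree $-1$ at the object $o$. For each generator $g:o\to o'$ of $\mathcal A$, set
$$\partial^+g=\partial g+y_og-(-1)^{|g|}gy_{o'},\qquad\partial^+y_o=y_o^2.\tag{5.1}$$
The identity $[y,[y,g]]=[y^2,g]$ gives $(\partial^+)^2=0$.

We recall the definition of $\mathcal Rep_n$ from [CNS, §2]. By [NRSSZ, Proposition 4.14], the DGA of the $(k+1)$-copy of $\Lambda$ is obtained by substituting matrices into (5.1):

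* a full matrix $(a^{ij})$ for $a$;
* a strictly upper triangular matrix $(y_o^{ij})$ for $y_o$;
* the matrix $\operatorname{diag}(t^i)\big(1+(x_t^{ij})\big)$ for $t$, with $(x_t^{ij})$ strictly upper triangular.

Call $a$, $x_t$ and $y_o$ *letters*, where $x_t$ is a loop of degree zero at the target of $t$. Given representations $\rho_1,\dots,\rho_{k+1}$, evaluate the $i$-th diagonal entries by $\rho_i$. A term $\gamma_0g_1^{12}\gamma_1\cdots g_k^{k,k+1}\gamma_k$ in the differential of $g^{1,k+1}$ then contributes
$$\gamma_0\alpha_1\gamma_1\cdots\alpha_k\gamma_k\;g^*\quad\text{to}\quad b_k(\alpha_1g_1^*\otimes\dots\otimes\alpha_kg_k^*),\qquad\alpha_i\in\operatorname{Mat}_n(R).\tag{5.2}$$
The operations of $\mathcal Rep_n$ come from the $b_k$ by reversing the factors and desuspending, with Koszul signs. This is how the signs in [NRSSZ, §3.1] and [CNS] are defined. The definition makes sense over any ring.

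**Proposition 5.1.** *For cellular $\mathcal A$ and any dg ring $R$, there is an $A_\infty$ category $\mathcal R$ whose objects are the modules with each $V_o$ cofibrant over $R$. It is quasi-equivalent to $D(\mathcal A;R)$, each module corresponding to its own class. For $\mathcal A=\mathcal A_\Lambda$ and coefficients $R_r$, its full subcategory of modules with all $V_o=R_r^n$ is $\mathcal Rep_n(\Lambda;R)$.*

*Proof.* **Construction.** Let $\mathcal E$ be the dg category of cofibrant $R$-modules, with products read from left to right. A module is a dg functor $\rho:\mathcal A\to\mathcal E$. Put
$$H(V,W)=\bigoplus_{\text{letters }g:o\to o'}\mathcal E(V_o,W_{o'})\,g^*,\qquad|\alpha g^*|=|\alpha|-|g|.$$
These will be the suspended morphism spaces. Let $B$ be the tensor cocategory on $H$, including empty words.

Define a graded category $\mathcal K$ with the same objects as $\mathcal A$. An element of $\mathcal K(o,o')$ assigns, multilinearly, an element of $\mathcal E(V_o,W_{o'})$ to each word of $B$ from $V$ to $W$. The product is convolution, with Koszul signs.

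For a generator $g$, let $\rho(g)\in\mathcal K$ be its action on empty words and zero on other words. For a letter $g$, let $\hat g\in\mathcal K$ vanish except on the one-letter words
$$\hat g(\alpha g^*)=(-1)^{s(s-1)/2}\alpha,\qquad s=|g|-|\alpha|.\tag{5.3}$$
Define a graded functor $\Phi:\mathcal A^+\to\mathcal K$ by
$$\Phi(a)=\rho(a)+\hat a,\qquad\Phi(t)=\rho(t)(1+\hat x_t),\qquad\Phi(y_o)=\hat y_o.$$
The element $1+\hat x_t$ is invertible, since its geometric series is finite on each word.

A coderivation $b$ of $B$ of degree $-1$ gives a derivation $Df=d\circ f-(-1)^{|f|}f\circ b$ of $\mathcal K$. Impose the equation $D\Phi=\Phi\partial^+$ on the generators. This prescribes $\hat g\circ b$ for each letter $g$, so it defines a unique $b$. This $b$ vanishes on empty words because each $\rho$ is a dg functor.

By the Leibniz rule, the equation holds on all of $\mathcal A^+$. Hence $D^2\Phi=0$, so $\hat g\circ b^2=0$ for every letter, and $b^2=0$. Reversing and desuspending as above defines $\mathcal R$.

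**Comparison with $\mathcal Rep_n$.** Lift the potential to integers on each arc. A graded representation $\rho$ is the same as a module structure on the row vectors $V_o=R_r^n$. For $r>0$, a generator $g$ of degree divisible by $2r$ acts by $\rho(g)u^{|g|/2r}$.

On these objects, $\mathcal E$ is concentrated in even degrees and has zero differential. Evaluate $D\Phi=\Phi\partial^+$ on a word whose letters have degrees $-s_1,\dots,-s_k$, and put $s=\sum s_i$. The right side gives the terms (5.2), with sign
$$(-1)^{\sum_{i<j}s_is_j+\sum_i s_i(s_i-1)/2}=(-1)^{s(s-1)/2}.$$
The left side gives the corresponding component of $b_k$, with sign $-(-1)^{s+1}(-1)^{s(s+1)/2}$. The two signs agree, so $b_k$ is exactly (5.2).

**Strict maps.** Consider $h\in H(V,W)$ having only $y$-components, and put $f_o=\hat y_o(h)$. By (5.1), the $a$-component of $b_1h$ is
$$\pm\big(\rho_V(a)f-(-1)^{|a||f|}f\rho_W(a)\big).$$
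Its $x_t$-component is the analogous commutator multiplied by $\rho_V(t)^{-1}$. Call this collection of commutators $\delta h$. Thus $\delta h=0$ exactly when $f$ is a strict map of graded modules.

On words in such elements, only the equation $D\hat y=\hat y^2$ contributes. It reads
$$\hat y(b_1h)=-d\hat y(h),\qquad \hat y\big(b_2(h\otimes h')\big)=(-1)^{|h|}\hat y(h)\hat y(h'),\qquad b_k=0\quad(k\ge3).$$
This is the bar construction of composition, up to the usual signs. So the dg category of cofibrant modules and strict maps is a subcategory of $\mathcal R$. Here we use that the Hom complexes of $\mathcal A$ are free over $\mathbb Z$, so cofibrant modules are cofibrant over $R$. This dg category models $D(\mathcal A;R)$. It remains to show that its inclusion is a quasi-equivalence.

**Full faithfulness.** The complex $H(V,W)$ is the mapping fibre of $\delta$. So it suffices to show that $\delta$ is surjective when $V$ is cofibrant. Choose any prospective commutators, and use them as off-diagonal entries of triangular matrices. Since $\mathcal A$ is freely generated, these matrices define an extension of graded modules of $V$ by a shift of $W$. The matrices for the $t$ are invertible because their diagonals are. The extension splits, since $V$ is projective as a graded module. A splitting supplies the required $f$.

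**Essential surjectivity.** Order the letters with the $y_o$ first, then the $x_t$, then the $a$ in their given order. This gives a finite filtration of $H(V,W)$ whose graded pieces are shifts of the complexes $\mathcal E(V_o,W_{o'})$. By (5.1), multiplication on either side by a closed strict map $f$ of degree zero acts on these pieces by $\pm$ composition with $f$.

Thus multiplication by a strict quasi-isomorphism is a quasi-isomorphism. Identity maps are idempotent, so they are cohomological units. By the Yoneda lemma, strict quasi-isomorphisms are invertible in $H_0\mathcal R$. Every object is therefore isomorphic to its cofibrant replacement. ∎

**Lemma 5.2.** *Let $\mathcal A$ be cellular, and let $R$ have zero differential. A module $V$ with all $V_o\simeq R^n$ is isomorphic in $D(\mathcal A;R)$ to a module whose values equal $R^n$.*

*Proof.* Choose quasi-isomorphisms $R^n\to V_o$, and let $C_o\supset V_o$ be their acyclic cones. Consider the complex of maps $C_o\to C_{o'}$ carrying $V_o$ into $V_{o'}$. It surjects onto $\operatorname{Hom}(V_o,V_{o'})$, with acyclic kernel $\operatorname{Hom}(R^n[1],C_{o'})$. We can therefore lift the action from $V$ to $C$, one generator at a time, compatibly with the differential.

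A closed lift of $t$ is automatically invertible. It is invertible on $V$, and on $C/V$ it is a quasi-isomorphism between complexes with zero differential. So $C$ becomes an acyclic module containing $V$, and $V\simeq(C/V)[-1]$. ∎

**Proof of Theorem B.** By Proposition 5.1 and Lemma 5.2, $\mathcal Rep_n(\Lambda;R)$ is quasi-equivalent to the full subcategory of $D(\mathcal A_\Lambda;R_r)$ on modules with all $V_o\simeq R_r^n$. Theorem A identifies this subcategory with $\mathcal C_n(\Lambda;R_r)$.

For $r>0$, every step is linear in $u$ except the sign in (5.3), which replaces $u$ by $(-1)^ru$. The corresponding automorphism of $R_r$ preserves $\mathcal C_n$ and undoes this change. So the equivalence is one of $\mathbb Z/2r$-graded categories. ∎

## 6. Higher dimensions

We recall the simplicial DGA from [RS, §2]. Order the vertices of the triangulation. For each simplex $\sigma=v_0\cdots v_d$ and sheets $p>q$ over it, there is a generator $m^\sigma_{pq}$ of degree $\mu(p)-\mu(q)+d-1$. Collect these into a matrix $M^\sigma$, and put $\Theta=\operatorname{diag}((-1)^{\mu(p)})$. Then
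$$\partial M^\sigma=\Theta\Big(-\sum_{k=0}^d(-1)^kM^{v_0\cdots\widehat{v_k}\cdots v_d}+\sum_{k=0}^d(-1)^kM^{v_0\cdots v_k}M^{v_k\cdots v_d}\Big),\tag{6.1}$$
with the first sum omitted when $d=0$.

On the right, the matrix of a face is *padded* so that it is indexed by the sheets over $\sigma$. Each pair of sheets meeting at a cusp over that face contributes a block. The block is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ for the matrix of a vertex, and zero otherwise.

Apply §3 with $\kappa=(-1)^{\mu(\text{upper sheet})}$. Let $\mathbb Z\Lambda_\sigma\subset\mathcal A_\sigma$ be the discrete subcategory on all the objects. The stars $U_p$ are contractible, so
$$\lim_\sigma D(\mathbb Z\Lambda_\sigma;R)=\lim_\sigma\operatorname{Loc}(\pi^{-1}U_\sigma;R)=\operatorname{Loc}(\Lambda;R).$$
Restriction and (3.4) now define the microlocal monodromy $\mathfrak m:Sh_\Lambda(R)\to\operatorname{Loc}(\Lambda;R)$. Its stalks are the microstalks.

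**Proof of Theorem C.** Let $\bar{\mathcal A}_\sigma=\mathcal A_\sigma\sqcup_{\mathbb Z\Lambda_\sigma}\mathbb Z$ be the dg algebra obtained by identifying all the objects. This is a homotopy pushout. By (F1), (3.4) and commutation of colimits,
$$Sh_\Lambda(R)\times_{\operatorname{Loc}(\Lambda;R)}D(R)\simeq D\big(\operatorname{hocolim}_\sigma\bar{\mathcal A}_\sigma;R\big).\tag{6.2}$$
The homotopy colimit is taken in dg categories under $\mathbb Z$. It may be computed in dg algebras, whose inclusion is left Quillen adjoint to taking endomorphisms of the base object. We must identify it with $\mathcal A^{\rm simp}$.

*Resolving the local algebras.* For a subcomplex $L$ of the closed simplex $\bar\sigma$, let $B_\sigma(L)$ have generators $m^\tau_{pq}$, where $\tau\in L$ and $p>q$ are sheets *over $\sigma$*. Give it the differential (6.1), with no padding. This is the simplicial DGA of parallel sheets over $L$. An inclusion of subcomplexes induces a semi-free extension: order the generators by $\dim\tau$, and then by the length of the interval from $p$ to $q$.

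For $\tau\le\sigma'\le\sigma$, padding by the pairs that meet over $\sigma'$ defines a map $B_\sigma(\bar\tau)\to B_{\sigma'}(\bar\tau)$. It is a dg map because the constant blocks satisfy (6.1). There are also dg maps
$$B_\sigma(\bar\tau)\to\bar{\mathcal A}_\sigma,\tag{6.3}$$
sending the matrix of each vertex to $\Theta\cdot(a_{pq})$ and all other matrices to zero. Our choice of $\kappa$ makes (6.3) natural in both $\tau$ and $\sigma$.

The map (6.3) is a quasi-isomorphism. To see this, choose a strictly increasing integer function $\lambda$ on the poset of sheets, and give $m^\bullet_{pq}$ and $a_{pq}$ weight $\lambda(p)-\lambda(q)>0$. Both differentials and the map preserve weight. In each weight the word-length filtration is finite. On associated gradeds, the map is the tensor algebra of a sum of shifted augmentations $C_*(\bar\tau)\to\mathbb Z$, each of which is a chain homotopy equivalence.

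*Computing the colimit.* For a subcomplex $K\subset\pi(\Lambda)$, let $\mathcal P(K)$ be the twisted arrow poset of pairs $\tau\le\sigma$ in $K$. It has an arrow $(\tau,\sigma)\to(\tau',\sigma')$ when $\tau\le\tau'\le\sigma'\le\sigma$. The projection $(\tau,\sigma)\mapsto\sigma$ is homotopy cofinal, so (6.3) gives
$$\operatorname{hocolim}_{\sigma\in K}\bar{\mathcal A}_\sigma\simeq\operatorname{hocolim}_{\mathcal P(K)}B_\sigma(\bar\tau).$$
Let $\mathcal A^{\rm simp}(K)$ be the subalgebra generated by the simplices of $K$. Padding gives a natural map from the right side to $\mathcal A^{\rm simp}(K)$. We show by induction on $K$ that it is a quasi-isomorphism.

Write $K=K'\cup\sigma$ with $\sigma$ maximal. Then $\mathcal P(K)$ is the union of the downward closed subposets
$$\mathcal P_1=\mathcal P(K)\setminus\{(\sigma,\sigma)\},\qquad\mathcal P_2=\{(\tau,\sigma):\tau\le\sigma\}.$$

* The inclusion $\mathcal P(K')\subset\mathcal P_1$ is homotopy cofinal. The comma poset of $(\tau,\sigma)$ is the twisted arrow poset of $[\tau,\sigma)$, which is contractible because that interval has a minimum.
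* The poset $\mathcal P_2$ has terminal object $(\sigma,\sigma)$.
* The homotopy colimit over $\mathcal P_1\cap\mathcal P_2$ is $B_\sigma(\partial\sigma)$, because all the latching maps $B_\sigma(\partial\tau)\to B_\sigma(\bar\tau)$ are semi-free extensions.

So the homotopy colimit over $\mathcal P(K)$ is the homotopy pushout of
$$\mathcal A^{\rm simp}(K')\leftarrow B_\sigma(\partial\sigma)\to B_\sigma(\bar\sigma).$$
By (F1) this is the ordinary pushout. That pushout adjoins the generators $m^\sigma_{pq}$ with differential (6.1), so it is $\mathcal A^{\rm simp}(K)$. Taking $K=\pi(\Lambda)$ in (6.2) proves the theorem. ∎

**Proof of Corollary D.** By [RS, §2], which rests on [RS2], the algebras $\mathcal A^{\rm simp}\otimes\mathbb F_2$ and $\mathcal A^{\rm LCH}$ are stable tame isomorphic. Apply Theorem C and take the fibre over $R^n$. By (F1), the space of pairs $(F,\ \mathfrak mF\cong R^n_\Lambda)$ is the space of $\mathbb F_2$-algebra maps $\operatorname{Map}(\mathcal A^{\rm LCH},\operatorname{Mat}_n(R))$. Its components are the DGA homotopy classes, because the source is semi-free. Finally, a rank one local system over $\mathbb F_2$ has exactly one trivialization. ∎

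**Proof of Corollary E.** Let $k$ be $\mathbb F_2$ or $\mathbb Z$, as in the statement. We first describe $\mathfrak m$ intrinsically. For $p\in\Lambda_\sigma$, consider the composite
$$D(\mathcal A_\sigma;k)\xrightarrow{T_\sigma}\mathcal S(U_\sigma)\to\mu sh_\Lambda(U_p).$$
It kills every module with $V_p\simeq0$, since such a module is an extension of modules $S_qV_q$ with $q\ne p$.

Evaluation at $p$ is a Verdier quotient onto $D(k)$: it has a fully faithful left adjoint, because $\mathcal A_\sigma(p,p)=\mathbb Z$. So the composite factors through a functor $\theta_p:D(k)\to\mu sh_\Lambda(U_p)$. By the universal property of the quotient, these factorizations are coherently natural in $p$.

The object $\theta_pV$ is a shift of $V\otimes E_p$, so $\theta_p$ is an equivalence by (F4). Thus the $\theta_p$ trivialize $\mu sh_\Lambda$, and $\mathfrak m$ is microlocalization followed by this trivialization.

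Two $k$-linear trivializations differ by tensoring with an invertible local system. Under our hypotheses, such a local system is a shift of $k_\Lambda$. By (F4), the functor $\mathfrak m$ is therefore independent of the triangulation and invariant under isotopy, up to a shift. That shift can be absorbed in $Sh_\Lambda(k)$.

By Theorem C, the category $D(\mathcal A^{\rm simp};k)$ together with its forgetful functor to $D(k)$ is invariant. The algebra $\mathcal A^{\rm simp}\otimes k$ is the endomorphism algebra of the object corepresenting that functor, so it is invariant too. ∎
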